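\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\alt{Alt}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\triv{triv}
\DeclareMathOperator\Deg{Deg}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\PSL{PSL}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} {\it #2}\smallskip}

\begin{document}

\begin{center}
{\bf\Large Intersection density of primitive groups of bounded rank}
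\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two elements of a finite transitive group $G\leq\sym(\Omega)$ \emph{intersect} if they agree at some point. The \emph{intersection density} $\rho(G)$ is the largest size of a set of pairwise intersecting elements, divided by the order of a point stabilizer. Meagher, Spiga and Tiep proved that $\rho(G)=1$ when $G$ is $2$-transitive, that is, of rank $2$.

We prove that, for every $r$, all but finitely many primitive groups of rank at most $r$ have intersection density $1$. The main step concerns classical groups of large dimension, over arbitrary finite fields, acting on subspaces of bounded dimension, including non-degenerate ones. It rests on a dichotomy: a large subset of a classical group either concentrates on a coset of the stabilizer of a vector, covector or quadratic form, or its quotients are equidistributed among the conjugacy classes.
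\end{abstract}

\section{Introduction}

Let $G\leq \sym(\Omega)$ be a finite transitive group. We call $\F\subset G$ \emph{intersecting} if $h^{-1}g$ has a fixed point for all $g,h\in\F$. Cosets of point stabilizers are the obvious examples. Deza and Frankl \cite{DF} showed that nothing larger exists in the symmetric group, and the cosets were shown to be the only extremal sets in \cite{CK,LM}. Other groups can have much larger intersecting sets. Following \cite{LSP}, this is measured by the \emph{intersection density}
\[
\rho(G)=\max\left\{|\F|/|G_\omega| \;:\; \F\subset G \mbox{ is intersecting}\right\}\geq 1 .
\]
When $\rho(G)=1$, the group is said to have the \emph{Erd\H{o}s--Ko--Rado property}.

The central problem in the area is to decide which groups have this property. Meagher, Spiga and Tiep \cite{MST} proved it for all $2$-transitive groups, and the extension to primitive groups is raised in \cite{LPSX}. One line of attack restricts the degree. For degree a product of two odd primes, Razafimahatratra \cite{Raz} and Behajaina, Maleki and Razafimahatratra \cite{BMR} conjecture that all primitive groups, and even all quasiprimitive groups, have density $1$. Another line treats one family at a time. Building on \cite{EFP}, Ellis \cite{Ellis} dealt with $\sym(m)$ on $k$-subsets for $m$ large, and Ernst and Schmidt \cite{ES} dealt with $\GL_d(q)$ on $k$-subspaces for $d$ large.

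Recall that the \emph{rank} of $G$ is its number of orbits on $\Omega\times\Omega$, so the $2$-transitive groups are those of rank $2$. Our main result extends the theorem of Meagher, Spiga and Tiep to every rank.

\begin{thm}\label{thm:main}
For every integer $r$, only finitely many primitive groups of rank at most $r$ have intersection density larger than $1$. In particular, the intersection density of a primitive group is bounded in terms of its rank.
\end{thm}

For instance, the automorphism groups of all but finitely many primitive distance-transitive graphs of given diameter have the Erd\H{o}s--Ko--Rado property.

Exceptions do occur: $\alt(5)$ on $10$ points has rank $3$ and density $2$. The bound on the rank is needed, since a Borel subgroup of $\PSL_2(2^f)$ is intersecting in the action on pairs of projective points, which gives density at least $2^{f-1}$. Primitivity is needed too, since $\operatorname{AGL}_2(q)$ has rank $3$ on the lines of the affine plane and does not have the Erd\H{o}s--Ko--Rado property \cite[Theorem~1.2]{MR}.

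Most of the work lies in the actions of Table~\ref{tab}. There $V$ is the natural module, $d=\dim V$, and $q$ is odd for orthogonal groups of odd dimension. The number $\ell$ is such that $|\Omega|$ is roughly $|V|^\ell$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|c|}
\hline
Line & $G$ & $\Omega$ & $\ell$\\ \hline\hline
1 & $\SU_d(q),\ \Sp_d(q),\ \Omega^\varepsilon_d(q)$ & totally singular $k$-subspaces & $k$\\
2 & $\SL_d(q)$ & $k$-subspaces & $k$\\
3 & $\SL_d(q)$ & pairs $W<W'$ of dimensions $k$ and $d-k$ & $2k$\\ \hline
4 & $\SU_d(q),\ \Sp_d(q),\ \Omega^\varepsilon_d(q)$ & non-degenerate $k$-subspaces of one isometry type & $k$\\
5 & $\SL_d(q)$ & pairs with $V=W\oplus W'$ and $\dim W=k$ & $2k$\\
6 & $\Omega^\pm_d(q)$, $q$ even & non-singular $1$-subspaces & $1$\\
7 & $\Sp_d(q)$, $q$ even & quadratic forms of one type & $1$\\ \hline
\end{tabular}
\caption{The subspace actions of the classical groups.}\label{tab}
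\end{table}

\begin{thm}\label{thm:classical}
For every $k$ there exists $d_0$ such that, for all $d\geq d_0$ and all $q$, every action in Table~\ref{tab} has intersection density $1$. Outside line~3, every maximum intersecting set is a coset of a point stabilizer or, in line~2, of the stabilizer of a $(d-k)$-subspace.
\end{thm}

The non-degenerate subspaces are the difficult case. For example, the stabilizer of a singular point has index about $\sqrt{|\Omega|}$ in the action on hyperbolic planes, and all its semisimple elements have fixed points. The usual weighted ratio bound, with weights on semisimple classes, therefore cannot succeed. We prove instead a structure theorem for large subsets of classical groups (Proposition~\ref{prop:equi}).

The plan of splitting a family into pieces that are well spread inside cosets comes from \cite{EKL,KZ}. In the linear groups, such pieces have been analysed through hypercontractivity \cite{EKL,EvKL}. We replace it with a moment estimate in a Heisenberg group, which applies to all classical types at once. Describing invariant tensors by isotropic subspaces, as we do there, is familiar from the theory of the Weil representation; see for example \cite{GNW}.

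When the Lie rank is bounded, we use Deligne--Lusztig theory.

\begin{thm}\label{thm:parabolic}
Let $T$ be a finite simple group of Lie type whose field is sufficiently large in terms of its Lie rank. Then $T$ has intersection density $1$ on the cosets of any proper parabolic subgroup.
\end{thm}

Section~\ref{sect:background} collects the background and treats the alternating groups. Theorem~\ref{thm:parabolic} is proved in Section~\ref{sect:parabolic}. Section~\ref{sect:GL} gives a bound for $\GL_{2k}(q)$ that is needed for line~3 of Table~\ref{tab}. Theorems~\ref{thm:classical} and~\ref{thm:main} are proved in Sections~\ref{sect:classical} and~\ref{sect:main}. Section~\ref{sect:future} describes what is left open.

\section{Background results}\label{sect:background}

\subsection{Intersection density}

Groups act on the left. We allow unfaithful actions, since factoring out the kernel does not change the density. A \emph{derangement} is an element without fixed points.

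If $K\leq G$ is transitive, then each coset of $K$ meets an intersecting set of $G$ in a translate of an intersecting set of $K$. Hence $\rho(G)\le\rho(K)$, and $\rho(G)=1$ if $G$ has a regular subgroup. The next lemma is the usual form of Delsarte's method.

\begin{lem}\label{lem:delsarte}
Let $\F\subset G$ be non-empty and intersecting. For $\chi\in\Irr(G)$, set $a_\chi=|\F|^{-2}\sum_{g,h\in\F}\chi(h^{-1}g)$, and let $a=\sum_\chi a_\chi\chi$. Then $a_\chi\geq0$, $a_{1_G}=1$, $a(1)=|G|/|\F|$, and $a$ vanishes on all derangements.
\end{lem}
\begin{proof}
The number $a_\chi$ is the squared Hilbert--Schmidt norm of the average over $\F$ of a unitary representation affording $\chi$. The rest follows from column orthogonality.
\end{proof}

\subsection{The primitive groups of bounded rank}

\begin{thm}\label{thm:class}
Fix $r$. Let $A$ be an almost simple primitive group of rank at most $r$, with socle $T$.
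\begin{enumerate}[(i)]
\item \emph{(Liebeck, Macpherson and Tent \cite[Theorem~1.1]{LMT})} If $T$ is alternating of large enough degree, or classical of large enough dimension, then $T$ acts on $k$-subsets, or as in Table~\ref{tab} up to an automorphism, with $k$ bounded in terms of $r$.
\item \emph{(Seitz \cite{Seitz})} If $T$ is of Lie type, over a field that is large enough in terms of $r$ and the Lie rank, then the point stabilizers of $T$ are parabolic.
\end{enumerate}
\end{thm}

Part (i) is proved in \cite{LMT} under the weaker assumption that the orbital graphs have bounded diameter.

\subsection{Alternating groups}

The following is a variant of the result of \cite{Ellis}.

\begin{prop}\label{prop:alt}
If $m$ is large in terms of $k$, then $\alt(m)$ has density $1$ on $k$-subsets.
\end{prop}
\begin{proof}
Take $a$ as in Lemma~\ref{lem:delsarte}. Let $a'$ be the part of $a$ involving the characters $\chi^{(m-|\lambda|,\lambda)}$ with $|\lambda|\leq k$, and let $M$ be the sum of the other coefficients. The other characters have degree at least $cm^{k+1}$, where $c=c(k)>0$ \cite{Ras}.

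For a class function $\psi$ on $\sym(j)$, let $I_j\psi(g)=\sum_B\psi(g|_B)$, where $B$ runs over the $g$-invariant $j$-subsets. By Pieri's rule, $a'=\sum_{j\leq k}I_j\psi_j$, where $\psi_k$ is a non-negative combination of characters.

Let $x\in\sym(j)$ with $j<k$. The even permutations whose cycles of length at most $k$ form a copy of $x$ are derangements, and $a'$ is constant on them. Their proportion is at least $c/m$, as one sees by using one or two long cycles. By the Cauchy--Schwarz inequality, every irreducible character has average $O(\sqrt m)$ on them, so there $a'=O(\sqrt m M)$. Induction on $j$ gives $\psi_j=O(\sqrt mM)$ for $j<k$.

Since $\sum_j\langle\psi_j,1\rangle=1$ and $\psi_k(1)\geq\langle\psi_k,1\rangle$, we obtain
\[
a(1)\geq\tbinom mk\left(1-O(\sqrt mM)\right)+cm^{k+1}M\geq\tbinom mk .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:parabolic}}\label{sect:parabolic}

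In this section the Lie type is fixed and $q$ is large. Implied constants, and the constants $c>0$, depend only on the type.

\subsection{Deligne--Lusztig characters}

The facts in this subsection can be found in \cite{DM,GM,Lus}. Let $G_0$ be the simply connected version of $T$. Take a regular embedding $G_0\le G=\mathbf G^F$ of bounded rank, so that $\mathbf G$ has connected centre. Then $G$ also acts on $\Omega$.

Let $\Phi$ be the root system, $W$ the Weyl group and $Y$ the cocharacter lattice. The map $F$ acts on $Y\otimes\mathbb R$ as $q\phi$, with $\phi$ of finite order. (For Suzuki and Ree groups, $q$ is irrational.) Each $w\in W\phi$ gives a maximal torus $T_w\cong Y/(qw-1)Y$ of $G$, and virtual characters $R_w(\theta)$ for $\theta\in\Irr(T_w)$.

Suppose that $w$ normalizes a reflection subgroup $W'\leq W$ with root system $\Phi'$. Let $H_{W'}(w,t)$ be the graded trace of $w$ on the coinvariant algebra of $W'$. Then
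\begin{equation}\label{eq:factor}
H_W(w,t)=I(t)\,H_{W'}(w,t),
\end{equation}
where $I$ is a polynomial of degree $|\Phi^+|-|\Phi'^+|$ that depends only on $W'w$.

Let $t_\beta\in T_w$ be the image of the coroot $\beta^\vee$. Put $\Phi_\theta=\{\beta:\theta(t_\beta)=1\}$, and let $W_\theta$ be its Weyl group. Viewed as a character of $Y$, $\theta$ defines a character of $T_{w'}$ for each $w'\in W_\theta w$. The constituents of these $R_{w'}(\theta)$ form a Lusztig series $\mathcal E$, and the series partition $\Irr(G)$. Each $\chi$ occurs in $O(1)$ Deligne--Lusztig characters, with multiplicities $O(1)$. For $\chi\in\mathcal E$, let
\[
D_\chi(t)=\frac{\pm1}{|W_\theta|}\sum_{w'\in W_\theta w}\langle\chi,R_{w'}(\theta)\rangle H_{W_\theta}(w',t).
\]
For a suitable sign depending only on $\mathcal E$, this is the generic degree of the unipotent character corresponding to $\chi$ under Lusztig's Jordan decomposition. The $D_\chi$ belong to a finite set of real polynomials with positive leading coefficients, and
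\[
\chi(1)\geq cq^{A(\chi)},\quad\mbox{where } A(\chi)=|\Phi^+|-|\Phi_\theta^+|+\deg D_\chi .
\]
Call $\mathcal E$ \emph{central} if $\Phi_\theta=\Phi$. In a central series, $\chi(1)=D_\chi(q)$. Moreover, $D_\chi(0)$ is then $1$ if $\chi$ is a character of $G/G_0$, and $0$ otherwise.

Our parabolic subgroup is defined by a $\phi$-fixed vector $\lambda\in Y\otimes\mathbb R$. Call $w\in W\phi$ \emph{parabolic} if it fixes a $W$-conjugate of $\lambda$. We have $|\Omega|=N(q)$ for a monic polynomial $N$ with $N(0)=1$. By \eqref{eq:factor},
\begin{equation}\label{eq:divides}
N(t)\mbox{ divides }H_W(w,t)\mbox{ whenever $w$ is parabolic.}
\end{equation}

\subsection{Proof of the theorem}

Let $\F\subset G_0$ be intersecting. Apply Lemma~\ref{lem:delsarte} in $G$, and put $b(w,\theta)=\langle a,R_w(\theta)\rangle$. By the character formula, for $s\in T_w$ the number
\[
B_w(s)=\sum_\theta b(w,\theta)\theta(s)
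\]
is a linear combination of values of $a$ at elements with semisimple part $s$. So if $B_w(s)\neq0$, then $s$ lies in a point stabilizer, and hence in a rational maximal torus of it. This is a maximal torus of $C^\circ_{\mathbf G}(s)$. Therefore
\begin{equation}\label{eq:support}
B_w(s)\neq0\ \Longrightarrow\ W_\Psi w\mbox{ contains a parabolic element, where }\Psi=\{\alpha:\alpha(s)=1\}.
\end{equation}

Fix a series $\mathcal E$, given by $(w,\theta)$. Let $\Phi^\perp$ be the set of roots orthogonal to $\Phi_\theta$, with Weyl group $W^\perp$. Choose a positive system in $\Phi^\perp$, and choose $v\in W^\perp$ so that $vw$ preserves its chamber. Then so does $vw'$ for each $w'\in W_\theta w$. Call $w'$ \emph{good} if $vw'$ is not parabolic, and put
\[
\epsilon_{\mathcal E}=\sum_{w'\ \mathrm{good}}|b(w',\theta)|.
\]

\claim{1}{If $w'$ is good and $B_{w'}(s)\neq0$, then $\alpha(s)=1$ for some $\alpha\in\Phi\setminus\Phi^\perp$.}

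Otherwise \eqref{eq:support} gives $u\in W^\perp$ such that $uvw'$ fixes a conjugate $\lambda'$ of $\lambda$. After conjugating by $W^\perp$, we may assume that $\lambda'$ is dominant for $\Phi^\perp$. Then $vw'\lambda'=u^{-1}\lambda'$ is also dominant, so it equals $\lambda'$. This contradicts goodness.

\medskip
Let $M_i$ be the sum of the $a_\chi$ over all series with $|\Phi_\theta|<i$, and let $M=M_{|\Phi|}$.

\claim{2}{The sum of $\epsilon_{\mathcal E}$ over the series with $|\Phi_\theta|=i$ is $O(M_i)$. Over the central series, it is $O(M/q)$.}

Fix $e$ such that $w^e=1$ for all $w\in W\phi$. For a generator $\zeta$ of $\mathbb F_{q^e}^*$ and $t_\beta\in T_{w'}$, we have $\alpha(t_\beta)=\zeta^n$, where $n=\sum_{j<e}q^j\langle\alpha,w'^j\beta^\vee\rangle$. Either all terms of this sum vanish, or $0<|n|=O(q^{e-1})$. So $\alpha(t_\beta)$ is trivial or has order at least $cq$, and the latter holds if $\langle\alpha,\beta^\vee\rangle\neq0$.

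Choose independent uniformly random characters $\eta_\alpha$ of $\mathbb F_{q^e}^*$, for $\alpha\in\Phi\setminus\Phi^\perp$. Put $\eta_J=\prod_{\alpha\in J}\eta_\alpha\circ\alpha$. If $w'$ is good, then Claim~1 gives $B_{w'}\prod_\alpha(1-\bar\eta_\alpha\circ\alpha)=0$. The coefficient of $\theta$ in this identity yields
\[
|b(w',\theta)|\leq\sum_{J\neq\varnothing}|b(w',\theta\eta_J)|.
\]
For each $J\neq\varnothing$ and each $\beta$, the value $\eta_J(t_\beta)$ either is always $1$, or takes each value with probability $O(1/q)$. The second case occurs for some $\beta\in\Phi_\theta$. So, with probability at least $1/2$, every $\Phi_{\theta\eta_J}$ is properly contained in $\Phi_\theta$. Hence
\[
|b(w',\theta)|\leq2\sum_{J\neq\varnothing}\ \sum_{|\Phi_{\theta'}|<i}|b(w',\theta')|\,\Pr(\theta\eta_J=\theta').
\]
Fix $w'$, $J$ and $\theta'$. The probabilities sum to at most $1$ over all $\theta$, and to $O(1/q)$ over those with $\Phi_\theta=\Phi$. This proves Claim~2.

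\medskip
Since $v$ acts trivially on the span of the coroots of $\Phi_\theta$, we have $H_{W_\theta}(vw',t)=H_{W_\theta}(w',t)$. Let $I$ be the polynomial given by \eqref{eq:factor} for the coset $W_\theta vw$. Then
\begin{equation}\label{eq:poly}
I(t)\sum_{\chi\in\mathcal E}a_\chi D_\chi(t)=\frac{\pm1}{|W_\theta|}\sum_{w'\in W_\theta w}b(w',\theta)H_W(vw',t).
\end{equation}
By \eqref{eq:divides}, the remainder of \eqref{eq:poly} modulo $N(t)$ has coefficients $O(\epsilon_{\mathcal E})$.

\claim{3}{The non-central series contribute at least $cN(q)M$ to $a(1)$.}

Call $\chi$ \emph{high} if $A(\chi)\geq\deg N$. If $\chi$ is not high, then $ID_\chi$ is its own remainder modulo $N$. Evaluate the remainder of \eqref{eq:poly} at a fixed number that exceeds all real roots of the finitely many possible $I$ and $D_\chi$. As $a_\chi\geq0$, this gives
\[
\sum_{\chi\in\mathcal E}a_\chi=O\Big(\epsilon_{\mathcal E}+\sum_{\chi\in\mathcal E\ \mathrm{high}}a_\chi\Big).
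\]
Let $M'$ be the sum of the $a_\chi$ over the high characters in non-central series. By Claim~2, $M_{i+1}=O(M_i+M')$ for $i<|\Phi|$. Since $M_0=0$, we get $M=O(M')$, and Claim~3 follows.

\medskip
Now let $\mathcal E$ be central, so that $I=1$. Write \eqref{eq:poly} as $N\psi+R$, with $\deg R<\deg N$. The quotient of each $D_\chi$ by $N$ is zero or has positive leading coefficient, so $\psi(q)\geq\psi(0)$. As $N(0)=1$, it follows that
\[
\sum_{\chi\in\mathcal E}a_\chi\chi(1)\geq N(q)\Big(\sum_{\chi\in\mathcal E}a_\chi D_\chi(0)-O(\epsilon_{\mathcal E})\Big).
\]
We have $a_\chi=1$ for every $\chi\in\Irr(G/G_0)$. So Claims~2 and~3 give
\[
|G|/|\F|=a(1)\geq N(q)\big([G:G_0]-O(M/q)+cM\big)\geq N(q)[G:G_0].
\]
Thus $|\F|\leq|G_0|/|\Omega|$. \qed

\section{The group $\GL_{2k}(q)$}\label{sect:GL}

Line~3 of Table~\ref{tab} will reduce to the following statement, which is needed for small fields as well.

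\begin{prop}\label{prop:GL}
For all $k$ and $q$, the group $\GL_{2k}(q)$ has density $1$ on $k$-subspaces.
\end{prop}
\begin{proof}
If $k=1$, a Singer cycle induces a regular subgroup. Assume that $k\geq2$, and let $N=\binom{2k}k_q$. We use symmetric functions and Green's character theory as in \cite[Chapters~I and~IV]{Mac}. Put $z=1/q$, $(z)_n=\prod_{i=1}^n(1-z^i)$ and $[n]=(q^n-1)/(q-1)$.

Let $\chi_\lambda$ be the unipotent character indexed by $\lambda\vdash n$, with $\chi_{(n)}$ trivial. Define a linear map $\Deg$ by
\begin{equation}\label{eq:hook}
\Deg s_\lambda=\chi_\lambda(1)=q^{\binom n2}(z)_n\,\sigma_\lambda,\quad\mbox{where }\sigma_\lambda=s_{\lambda'}(1,z,z^2,\ldots)=\frac{z^{n(\lambda')}}{\prod_{x\in\lambda}(1-z^{h(x)})}.
\end{equation}
If $f$ and $g$ have degrees $i$ and $j$, then $\Deg(fg)=\binom{i+j}i_q\Deg f\Deg g$. Let $\triv$ be the ring homomorphism sending each $h_j$ to $1$, and let $L(f)=\Deg f-N\triv f$.

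For $k<J\leq2k$, we choose a probability measure $\mu_J$ on the elements of $\mathbb F_{q^J}^*\leq\GL_J(q)$ that generate the field. If $(q,J)\neq(2,6)$, let $l\geq J+1$ be a primitive prime divisor of $q^J-1$, and let $\mu_J$ be uniform on the non-$l$-th powers. If $(q,J)=(2,6)$, spread the masses $\frac17,\frac13,\frac{11}{21}$ uniformly over the elements of orders $9,21,63$, respectively.

In both cases, a non-trivial character of $\mathbb F_{q^J}^*$ has $\mu_J$-average zero unless it has $J$ distinct Galois conjugates. Its average is always real and at most $\gamma/J$ in absolute value, where $\gamma=1$ in the first case and $\gamma=6$ in the second.

For a class function $b$ of $\GL_{2k}(q)$, put $b_J(x)=\sum_s\mu_J(s)b(x\oplus s)$. Write $e=J-k$ and $\eta_J=(k+1,1^{e-1})$, and define
\[
\Lambda(b)=\sum_{J=k+1}^{2k}(-1)^{e-1}\sum_{\nu\vdash2k-J}\langle b_J,\chi_\nu\rangle L(s_{\eta_J}s_\nu).
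\]
Each $x\oplus s$ is a derangement, so $\Lambda(a)=0$ for the function $a$ of Lemma~\ref{lem:delsarte}. To obtain $a(1)\geq N$, it suffices to prove that
\[
\kappa(\chi):=\chi(1)-N\langle\chi,1\rangle-\Lambda(\chi)\geq0\quad\mbox{for all irreducible }\chi .
\]

\claim{1}{We have $\kappa(\chi)\geq0$ if $\chi$ is not unipotent.}

By the choice of $\mu_J$, we have $\Lambda(\chi)=0$ unless $\chi$ is parabolically induced from some $\chi_\nu$ and a cuspidal character of $\GL_J(q)$. In that case,
\[
\chi(1)=\tbinom{2k}J_q\,\chi_\nu(1)\,c_J\quad\mbox{and}\quad|\Lambda(\chi)|\leq\gamma|L(s_{\eta_J}s_\nu)|,\quad\mbox{where }c_J=\prod_{i<J}(q^i-1).
\]
The ratio $c_J/\chi_{\eta_J}(1)=(z)_{e-1}\prod_{i\leq k}(q^i-1)$ is at least $3/2$ for $k=2$, and exceeds $6$ for $k\geq3$. This settles the claim unless $\triv(s_{\eta_J}s_\nu)\neq0$, that is, unless $J=k+1$ and $\nu=(k-1)$. Then $|L(s_{\eta_J}s_\nu)|=N-\binom{2k}J_q\le q\binom{2k}J_q$ and $c_J\geq\gamma q$.

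\medskip
For $f$ of degree at most $2k$, let $\bar f$ be obtained by setting $h_j=0$ for all $j>k$. Then
\begin{equation}\label{eq:trunc}
\bar f=f-\sum_{J>k}(-1)^{e-1}s_{\eta_J}\,p_J^\perp f .
\end{equation}
Indeed, $p_J^\perp$ is the derivation with $h_j\mapsto h_{j-J}$, each monomial has at most one factor $h_j$ with $j>k$, and Pieri's rule gives \eqref{eq:trunc} for $f=h_j$. The Murnaghan--Nakayama rule now shows that $\kappa(\chi_\lambda)=L(\bar s_\lambda)$.

\claim{2}{We have $L(\bar s_\lambda)\geq0$ if $\lambda_1\geq k-1$.}

Write $\lambda=(\lambda_1,\mu)$, and expand the Jacobi--Trudi determinant along its first row. If $\lambda_1>k$, then $\bar s_\lambda=0$. If $\lambda_1=k$, then $\bar s_\lambda=h_ks_\mu$, so $L(\bar s_\lambda)\geq N(\chi_\mu(1)-1)$.

If $\lambda_1=k-1$, then $\bar s_\lambda=h_{k-1}(s_\mu-\epsilon h_{k+1})-h_ks_{\mu/(1)}$, where $\epsilon=\langle s_\mu,p_{k+1}\rangle\in\{0,\pm1\}$. Let $B=\sum_{x\in\mu}q^{c(x)}$, where $c(x)$ is the content. The hook-content formula states that $s_{\mu'}[\frac{1-u}{1-z}]=\sigma_\mu\prod_{x\in\mu}(1-uq^{c(x)})$. Differentiating at $u=0$ gives $\Deg s_{\mu/(1)}=\chi_\mu(1)B/[k+1]$. Therefore
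\[
L(\bar s_\lambda)=\frac N{[k+1]}\left(\chi_\mu(1)([k]-B)+\epsilon q^k\right).
\]
At least three of the $k+1$ cells of $\mu$ have non-positive content, and the $i$-th smallest positive content is at most $i$. So $[k]-B\geq q^{k-1}-2\geq0$. If $\epsilon=-1$, then $\mu$ is a hook with leg length at least $3$, so $k\geq3$ and $\chi_\mu(1)\geq q^k$. The claim follows.

\claim{3}{We have $L(\bar s_\lambda)\geq0$ if $\lambda_1\leq k-2$.}

Here $\triv\bar s_\lambda=0$ by \eqref{eq:trunc}. For each $J>k$, the partition $\lambda$ has at most one rim hook of length $J$. Let $\nu$ be what remains when it is removed. It is enough to show that the ratios $\sigma_{\eta_J}\sigma_\nu/\sigma_\lambda$ sum to at most $1$.

If the rim hook occupies rows $i,\ldots,i+j$, then $J\leq\lambda_i+j$. Hence
\[
n(\lambda')-n(\nu')\leq\tbinom{\lambda_i}2+(2k-\lambda_i)-j\leq\tbinom{k-2}2+2k-J .
\]
On the abacus, hooks correspond to pairs consisting of a gap and a later bead, and the removal moves a bead from $y$ to $y-J$. The new hooks pair $y-J$ with an earlier gap, or $y$ with a later bead. Only one of these kinds occurs, because a cell of hook length greater than $k$ lies in the first row or column. So the new hooks have distinct lengths, and \eqref{eq:hook} gives
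\[
\frac{\sigma_{\eta_J}\sigma_\nu}{\sigma_\lambda}\leq\frac{z^{2k-3+e}}{(z)_\infty(z)_k(z)_{e-1}}.
\]
The sum over $e\geq1$ is at most $z^{2k-2}/(z)_\infty^3$. Since $(z)_\infty>0.288$, this is less than $1$ for $k\geq4$. For $k=3$ we have $\lambda=(1^6)$. The hook lengths of $\nu$ are then among those of $\lambda$, so the factor $(z)_\infty$ can be dropped, and the sum is at most $z^4/(z)_\infty^2<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:classical}}\label{sect:classical}

\subsection{Frames and spread measures}

Suppose that the theorem fails. Then there is a sequence of counterexamples with $d\to\infty$, in which $k$, the line of Table~\ref{tab}, the type of $G$ and the parity of $q$ are fixed. All objects below depend on the term of this sequence. Limits are taken, and statements are understood, along a fixed non-principal ultrafilter.

Put $X=|V|$. Then $d$ and all bounded powers of $q$ are $X^{o(1)}$. A non-negative quantity is \emph{negligible} if it is at most $X^{-\eta}$ for some fixed $\eta>0$. Otherwise it is at least $X^{-o(1)}$, and we call it \emph{substantial}. If a quantity is negligible for every choice of some parameter, then so is its maximum, since we may choose the maximizing parameter in each term. The same holds for substantial quantities and minima.

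To treat all types together, we define a formed space $V^+$.
\begin{itemize}
\item If $G=\SL_d(q)$, let $V^+=V\oplus V^*$ with the natural pairing. In this case, vectors are always taken from $V\cup V^*$, and subspaces and maps are required to respect the two summands.
\item If $G=\Sp_d(q)$ with $q$ even (the \emph{even symplectic case}), view $G$ as the stabilizer of a non-singular vector $v_0$ in $\Omega^+_{d+2}(q)$, and let $V^+$ be the natural module of that group. Then $V=v_0^\perp/\langle v_0\rangle$. The quadratic forms polarizing to the symplectic form correspond to the non-degenerate planes containing $v_0$.
\item Otherwise, let $V^+=V$.
\end{itemize}

A \emph{frame} is a subspace $Y\leq V^+$ of bounded dimension, which must contain $v_0$ in the even symplectic case. Its \emph{size} is $\dim Y-1$ in that case, and $\dim Y$ otherwise. Let $K_Y$ and $H_Y$ be its pointwise and setwise stabilizers in $G$.

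We regard the points of $\Omega$ as frames of size $\ell$. For this, a pair $(W,W')$ is replaced by $W\oplus\operatorname{Ann}(W')$, and a subspace of $v_0^\perp/\langle v_0\rangle$ by its preimage. We write $H$ for a point stabilizer.

Since $d$ is large, Witt's lemma has the following consequences.
\begin{enumerate}[(W1)]
\item A vector outside $Y$ has a $K_Y$-orbit of size $X^{1+o(1)}$. So if $Y$ has size $i$, then $K_Y$ and $H_Y$ have index $X^{i+o(1)}$ in $G$.
\item For fixed $j$, the $G$-orbit of a tuple in $V^j$ is determined by its linear relations and the values of the forms on it. There are $X^{o(1)}$ orbits. Each is a substantial part of the set of tuples satisfying its linear relations.
\end{enumerate}

A probability measure $\nu$ on $G$ is \emph{dense} if $\max\nu\leq X^C/|G|$ for some fixed $C$. It is \emph{spread on} $gK_Y$ if it is dense, is supported on $gK_Y$, and $\nu\{h:h\xi=\xi'\}$ is negligible for all vectors $\xi\notin Y$ and $\xi'$. By (W1), the uniform measure on a substantial part of $gK_Y$ is spread. For a unitary representation $\pi$, we write $\pi(\nu)=\sum_h\nu(h)\pi(h)$. The symbol $\|\cdot\|$, applied to operators, is the operator norm.

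\subsection{A spectral gap}

Fix $j$. Let $E=V^j$, and let $\pi$ be the permutation representation on $\ell^2(E)$.

\begin{prop}\label{prop:gap}
If $\nu$ is spread on $K_Y$ and $u$ is uniform on $K_Y$, then $\|\pi(\nu)-\pi(u)\|$ is negligible.
\end{prop}

Let $\widehat E$ be the character group of $E$, and let $P=E\oplus\widehat E$. As an $\mathbb F_pG$-module, where $p$ is the characteristic, $P$ is a sum of $2j$ irreducible modules. Each is isomorphic to $V$ or $V^*$.

For $x=(a,\alpha)\in P$, define a unitary operator by $U_xf(e)=\alpha(e)f(e+a)$. Then $\pi(g)U_x\pi(g)^{-1}=U_{gx}$, and $U_xU_y=c(x,y)U_{x+y}$ for a $G$-invariant bicharacter $c$. We write $x\perp y$ if $U_x$ and $U_y$ commute.

Let $B\leq B^\perp$ be a submodule, and let $\C$ be a joint eigenspace of the $U_x$ with $x\in B$. Then $\dim\C=|E|/|B|$. A \emph{child} of $\C$ is a joint eigenspace, contained in $\C$, of some submodule $B'\leq B'^\perp$ with $B'/B$ irreducible.

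\begin{lem}\label{lem:moment}
Suppose that $\dim\C>1$. Let $v\in\C$ be a unit vector whose projections onto all children of $\C$ have negligible norm. Then $\|\pi(\nu)v\|$ is negligible for every dense $\nu$.
\end{lem}
\begin{proof}
Put $f(x)=|\langle U_xv,v\rangle|\leq1$.

\claim{1}{There is a negligible $\theta$ such that $f$ has average at most $\theta$ on every coset of every submodule $A\not\leq B$.}

Since $P$ is semisimple, we may assume that $A$ is irreducible. The function $f$ is supported on $B^\perp$. So if $A\not\leq B^\perp$, then the average is at most $1/X$.

Let $A\leq B^\perp$. The average of $f^2$ on a coset of $A$ is at most the norm of the positive operator $S=\E_{x\in A}U_xvv^*U_x^*$. This operator has trace $1$ and commutes with $U_x$ for $x\in A$. If $A\cap A^\perp=0$, then its eigenspaces have dimension at least $|A|^{1/2}$, so $\|S\|\leq X^{-1/2}$. Otherwise $A\leq A^\perp$. Then $S=\sum v'v'^*$, where $v'$ runs over the projections of $v$ onto the joint eigenspaces of $A+B$ in $\C$. These are mutually orthogonal children, so $\|S\|$ is negligible.

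\medskip
Fix $t$, and let $\mathbf v=(v\otimes\bar v)^{\otimes t}\in\ell^2(E^{2t})$. By a \emph{state} we mean a unit vector $\sigma=|E_1|^{-1/2}1_{E_1}\varphi$. Here $E_1\leq E^{2t}$ is a submodule, and $\varphi$ is an additive character applied to the values of the forms on the coordinates.

\claim{2}{Every state satisfies $|\langle\mathbf v,\sigma\rangle|\leq\theta^{t/(j+1)}$.}

Let $\mathcal L$ be the set of $(a,\alpha)\in P^{2t}$ such that $a\in E_1$ and $\alpha(e)=\varphi(e)\varphi(a)/\varphi(e+a)$ for all $e\in E_1$. This is a submodule of order $|E|^{2t}$, so it has composition length $2tj$. The operators $\varphi(a)^{-1}U_{(a,\alpha)}$, for $(a,\alpha)\in\mathcal L$, fix $\sigma$ and hence form a group. Their average is an orthogonal projection whose range contains $\sigma$. Therefore
\[
|\langle\mathbf v,\sigma\rangle|^2\leq\E_{x\in\mathcal L}|\langle U_x\mathbf v,\mathbf v\rangle|=\E_{x\in\mathcal L'}\prod_{i=1}^{2t}f(x_i),
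\]
where $\mathcal L'$ is obtained from $\mathcal L$ by inverting $\alpha$ in every second coordinate.

Given $x_1,\ldots,x_{i-1}$, the coordinate $x_i$ is uniform on a coset of a submodule $A_i\leq P$. The lengths of the $A_i$ sum to $2tj$. Now $P$ has length $2j$, and $B$ has length at most $j-1$. So $A_i\not\leq B$ for at least $2t/(j+1)$ indices $i$, and each of them contributes a factor $\theta$. This proves Claim~2.

\medskip
Let $\mathcal O$ be a $G$-orbit on $E^{2t}$. Apply M\"obius inversion to its linear relations, and Fourier inversion to the values of the forms. By (W2), this expresses $|\mathcal O|^{-1/2}1_{\mathcal O}$ as a combination of states whose coefficients have absolute sum at most $X^{o(1)}$. Let $\Pi$ be the projection onto the $G$-invariants of $\ell^2(E^{2t})$. Then, for every unit vector $w$,
\[
\E_{g\in G}|\langle\pi(g)v,w\rangle|^{2t}\leq\|\Pi\mathbf v\|\leq X^{o(1)}\theta^{t/(j+1)}.
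\]
H\"older's inequality gives $|\langle\pi(\nu)v,w\rangle|\leq X^{C/(2t)+o(1)}\theta^{1/(2j+2)}$. This is negligible if the fixed number $t$ is large enough.
\end{proof}

\begin{lem}\label{lem:moved}
If $\C$ is not $K_Y$-invariant and $\nu$ is spread on $K_Y$, then $\pi(\nu)$ has negligible norm on $\C$.
\end{lem}
\begin{proof}
Distinct translates of $\C$ are orthogonal. So the square of this norm is at most $\max_{\C'}\nu\{g:g\C=\C'\}$.

The space $\C$ is determined by its eigenvalues on the irreducible summands $A$ of $B$. On each $A$, these form a solution of $\xi(x)\xi(y)=c(x,y)\xi(x+y)$. The solutions form a torsor under $\widehat A$, and $c$ is symmetric on $A$. We identify this torsor as a $G$-set.

If $p$ is odd, then $c(x,x)^{-1/2}$ is a $G$-invariant solution. In the linear case, $c=1$ on $A$, because $V\not\cong V^*$. In the remaining cases $p=2$. Identify $A$ with $V$, and let $\beta$ be the form on $V$ and $\psi$ a non-trivial additive character of $\mathbb F_q$. Then $c=\psi(\gamma\beta)$, or $c=\psi(\gamma(\beta+\bar\beta))$ in the unitary case, for some $\gamma\in\mathbb F_q$. The unitary case has the invariant solution $\psi(\gamma\beta(x,x))$, and the orthogonal case has $\psi(\gamma Q(x))$. In the symplectic case with $\gamma\neq0$, the solutions are the functions $\psi(\gamma Q)$, where $Q$ runs over the quadratic forms polarizing to $\beta$.

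So the torsor is $V$, $V^*$, or, in the even symplectic case, a subset of $V^+/\langle v_0\rangle$. For some $A$, the solution $\xi$ is moved by $K_Y$, and hence comes from a vector outside $Y$. The result follows because $\nu$ is spread.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Put $D=\pi(\nu)-\pi(u)$. We show that $D$ has negligible norm on every $\C$, by downward induction on the length of $B$. The case $B=0$ is the proposition. By Lemma~\ref{lem:moved}, we may assume that $\C$ is $K_Y$-invariant.

Suppose that $\dim\C=1$. Then $\C$ is spanned by a function whose support is a coset of a submodule $E_0$, namely the projection of $B$ to $E$. This coset meets a complementary submodule in a single point, which $K_Y$ must fix. So $K_Y$ acts trivially on $\C$, and $D=0$ there.

Suppose that $\dim\C>1$. By induction, $D$ has norm at most $\kappa^4$ on every child, for some negligible $\kappa>0$. Start with a unit vector $v\in\C$, and repeatedly subtract its projection onto a child, as long as some such projection has norm greater than $\kappa$. Each step lowers the squared norm by more than $\kappa^2$. So the process stops after at most $\kappa^{-2}$ steps, at some $v'\in\C$, and $\|Dv\|\leq\kappa^2+\|Dv'\|$. Either $\|v'\|\leq\kappa^{1/2}$, or Lemma~\ref{lem:moment} applies to $v'/\|v'\|$, for both $\nu$ and $u$. In each case $\|Dv'\|$ is negligible.
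\end{proof}

\subsection{Equidistribution of quotients}

Let $\tau$ be the permutation character of $G$ on $V$. Guralnick, Larsen and Tiep define the level of a character in terms of the following \emph{basic} characters, where $\zeta(g)=(-1)^d(-q)^{\dim\ker(g-1)}$:
\begin{itemize}
\item $\tau$ for $\SL_d(q)$, and $\zeta$ for $\SU_d(q)$;
\item the two Weil characters of degree $q^{d/2}$ for $\Sp_d(q)$ with $q$ odd;
\item $\tau$ and $\zeta$ for the other groups.
\end{itemize}
Each basic character $\omega$ satisfies $|\omega|^2\in\{\tau,\tau^2\}$. We use their lower bounds for degrees in terms of levels in the following form.

\begin{thm}[\cite{GLT1,GLT2}]\label{thm:GLT}
For every $A$ there exists $j$ such that, for all large $d$ and all $q$, every irreducible character of $G$ of degree at most $|V|^A$ is a constituent of a product of at most $j$ basic characters.
\end{thm}

Fix $A$, and call an irreducible representation $\pi$ \emph{small} if its degree is at most $X^A$. By Theorem~\ref{thm:GLT} and (W2), there are $X^{o(1)}$ small representations, and $\pi\otimes\bar\pi$ embeds in $\ell^2(V^{2j})$ for each of them.

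\begin{lem}\label{lem:small}
Let $\pi$ be small, let $\nu$ be spread on $gK_Y$, and let $u$ be uniform on $gK_Y$. Then $\pi(u)$ has rank at most $X^{o(1)}$, and $\|\pi(\nu)-\pi(u)\|_\HS$ is negligible.
\end{lem}
\begin{proof}
We may assume that $g=1$. We first show that $\pi(\nu)$ has negligible norm on every non-trivial irreducible $K_Y$-submodule $M$ of $\pi$.

The group $K_Y$ contains a quasisimple classical group $L$ of dimension $d-O(1)$, which is the stabilizer in $K_Y$ of boundedly many vectors of $V\cup V^*$. Note that $\ell^2(V^*)\cong\ell^2(V)$. So if $L$ fixes a non-zero vector of $M$, then $M$ embeds in $\ell^2(V^i)$ for a bounded $i$, and Proposition~\ref{prop:gap} applies. Otherwise $\dim M\geq X^{1/3}$ by \cite{LS}. For unit vectors $v,w\in M$, we have
\[
|\langle\pi(\nu)v,w\rangle|^2\leq\langle(\pi\otimes\bar\pi)(\nu)(v\otimes\bar v),w\otimes\bar w\rangle .
\]
By Proposition~\ref{prop:gap}, replacing $\nu$ by $u$ on the right makes a negligible change, and the result is $1/\dim M$. Thus $\|\pi(\nu)-\pi(u)\|$ is negligible.

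Next, let $D$ be any operator, and fix $t$. The projection onto the invariants of $(\pi\otimes\bar\pi)^{\otimes t}$ has rank at most $X^{o(1)}$. Hence $\E_{h\in G}|\tr(\pi(h)D^*)|^{2t}\leq X^{o(1)}\|D\|^{2t}$. As $t$ is arbitrary, H\"older's inequality gives
\[
|\tr(\pi(\mu)D^*)|\leq X^{o(1)}\|D\|\quad\mbox{for every dense }\mu .
\]
Taking $D=\pi(u)$ and $\mu=u$ bounds the rank. Taking $D=\pi(\nu)-\pi(u)$ and $\mu=\nu,u$ gives $\|D\|_\HS^2\leq X^{o(1)}\|D\|$.
\end{proof}

\begin{prop}\label{prop:equi}
Let $f$ be a class function on $G$ with $|f|\leq1$.
\begin{enumerate}[(i)]
\item For $i=1,2$, let $\nu_i$ be spread on $g_iK_{Y_i}$. Then the average of $f(h^{-1}g)$, with $g\sim\nu_1$ and $h\sim\nu_2$ independent, changes negligibly when each $\nu_i$ is replaced by the uniform measure on its coset.
\item Let $g\in G$, and let $Y_0$ be the largest $g$-invariant subspace of a frame $Y$. Then the averages of $f$ on $gK_Y$ and on $gK_{Y_0}$ differ negligibly.
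\end{enumerate}
\end{prop}
\begin{proof}
Expand $f$ in irreducible characters. The coefficients have absolute value at most $1$.

(i) The average of $\tr\pi(h^{-1}g)$ is $\langle\pi(\nu_1),\pi(\nu_2)\rangle_\HS$. For dense $\nu$, Parseval's identity gives $\sum_\pi\dim\pi\,\|\pi(\nu)\|^2_\HS\leq X^C$. So, with $A=C+1$, the representations that are not small make a negligible total contribution. Lemma~\ref{lem:small} handles the small ones.

(ii) Let $P_Y$ be the projection onto the $K_Y$-invariants of $\pi$. The average of $\tr\pi$ on $gK_Y$ is
\[
\tr(\pi(g)P_Y)=\tr(P_Y\pi(g)P_Y)=\tr(\pi(g)P_{Y'}P_Y),\quad\mbox{where }Y'=g^{-1}Y.
\]
Since $\sum_\pi\dim\pi\cdot\operatorname{rank}P_Y=[G:K_Y]$, again only small $\pi$ matter. By (W1), the product of uniform elements of $K_{Y'}$ and $K_Y$ is spread on $K_{Y\cap Y'}$. So, by Lemma~\ref{lem:small}, the operator $P_{Y'}P_Y-P_{Y\cap Y'}$ has negligible norm and rank at most $X^{o(1)}$. We may therefore replace $Y$ by $Y\cap g^{-1}Y$. After boundedly many such steps we reach $Y_0$.
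\end{proof}

\subsection{Derangements in cosets}

Let $R(Y)$ be the subspace of singular vectors in $Y\cap Y^\perp$. A frame $Y$ of size $\ell$ is \emph{critical} if one of the following holds:
\begin{enumerate}[(a)]
\item $Y\in\Omega$;
\item we are in line~2 or~3, and $Y$ is totally singular;
\item we are in the even symplectic case of line~4, and $R(Y)=0$.
\end{enumerate}

\begin{lem}\label{lem:der}
Let $Y$ be a frame of size at most $\ell$. A substantial proportion of $gK_Y$ consists of derangements in each of the following cases:
\begin{enumerate}[(i)]
\item $g=1$ and $Y$ is not critical;
\item $g\in H_Y$ and $Y$ has size less than $\ell$;
\item $g\notin H_Y$.
\end{enumerate}
\end{lem}
\begin{proof}
By Proposition~\ref{prop:equi}(ii), case (iii) follows from case (ii).

In cases (i) and (ii), we shall embed $Y$ in a non-degenerate space $Z$ of bounded dimension, and extend $g|_Y$ to an isometry $x$ of $Z$ with two properties. First, $x$ stabilizes no member of $\Omega$ contained in $Z$. Second, if $V^+$ is orthogonal, then $\dim Z\equiv\dim V^+\pmod2$, and $x$ has determinant $1$ (Dickson invariant $0$ for $q$ even). We call the second property the \emph{parity condition}.

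We first explain why this suffices. By Witt's lemma, we may take $Y\leq Z\leq V^+$. Let $C$ be a cyclic maximal torus of the isometry group of $Z^\perp$ with at most two irreducible constituents on $Z^\perp$, of equal dimensions. The determinant (for linear and unitary groups) or the spinor norm (for orthogonal groups with $q$ odd) is surjective on $C$. Hence a substantial proportion of the $s\in C$ satisfy $x\oplus s\in G$ and have the same centralizer and invariant subspaces as $C$.

For such $s$, every invariant subspace of $x\oplus s$ of bounded dimension lies in $Z$. So $x\oplus s$ and all its $K_Y$-conjugates are derangements in $gK_Y$. The centralizer of $x\oplus s$ has order at most $X^{o(1)}|C|$, and each conjugacy class arises from $O(d)$ values of $s$. This gives a substantial proportion of $gK_Y$.

Now put $R=R(Y)$, $\overline Y=Y/R$ and $m=\dim\overline Y$. If $\overline Y$ is non-degenerate, let $Z_0=\overline Y$. Otherwise $q$ is even, $m$ is odd, and the bilinear radical of $\overline Y$ is spanned by a non-singular vector. We then say that $\overline Y$ is \emph{defective}, and let $Z_0\supset\overline Y$ be non-degenerate of dimension $m+1$. It can be chosen of either type.

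\claim{1}{The pair $(Z,x)$ exists in lines 4--7.}

Extend $g|_{\overline Y}$ to an isometry of $Z_0$. Call an operator \emph{long} if all its elementary divisors have exponent at least $2\ell+4$. Choose an equivariant linear injection $\iota$ of $Y$ into a space $I$ with a long invertible operator. Put
\[
Z=Z_0\perp L,\quad\mbox{where }L=(I\oplus I^*)\perp Z_1 .
\]
Here $I\oplus I^*$ is hyperbolic, and $Z_1$ consists of at most two long Jordan blocks with eigenvalues $\pm1$, chosen to meet the parity condition. The map $y\mapsto(\bar y,\iota y)$ embeds $Y$ in $Z$ isometrically and equivariantly.

Every invariant subspace $U\leq L$ of dimension at most $\ell+1$ is totally singular. To see this, let $f$ be the minimal polynomial of $x$ on $U$, and put $h=(x-1)f(x)$ on $L$. Since $x$ is long on $L$, the space $U_1=\ker h$ lies in the image of the adjoint of $h$, which is $U_1^\perp$. For the same reason, $U\leq(x-1)U_1$. So the quadratic form, if there is one, also vanishes on $U$.

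Let $W\leq Z$ be an invariant member of $\Omega$. Its projection to $L$ is totally singular, so its projection to $Z_0$ preserves the forms. That projection is injective because $R(W)=0$. Since $Y$ is not critical, comparing dimensions shows that $\overline Y$ is defective and $Z_0\cong W$. We exclude this by our choice of the type of $Z_0$.

\claim{2}{The pair $(Z,x)$ exists in lines 1--3.}

Embed $Y$ in $(R\oplus R^*)\perp Z_0$, and extend $g|_Y$ by Witt's lemma. We meet the parity condition as follows, adding an orthogonal summand $Z_1$ where needed.
\begin{itemize}
\item If $q$ is odd, add at most one non-singular eigenvector for each of the eigenvalues $1$ and $-1$. If the corresponding generalized eigenspace of $\overline Y$ has dimension $1$, choose the new vector so that together they span an anisotropic plane.
\item If $\overline Y$ is defective, take $Z_0$ of minus type. If necessary, multiply by the reflection in a non-singular vector of $Y\cap Y^\perp$.
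\item If $q$ is even and $\overline Y$ is non-degenerate, add if necessary a plane carrying a reflection, so that $Z_0\perp Z_1$ has minus type.
\end{itemize}
In every case, the largest dimension $m'$ of an invariant totally singular subspace of $Z_0\perp Z_1=R^\perp/R$ is less than $\max(m,1)$. For $q$ even, we also have $m'\leq\lfloor m/2\rfloor$.

If $U\leq Z$ is invariant and totally singular, then $((U\cap R^\perp)+R)/R$ has dimension at least $\dim U-\dim R$. So $\dim U\leq\dim R+m'$. This is less than $\ell$, which proves the claim, except possibly in the even symplectic case with $\dim Y=\ell+1$.

In that case $g=1$, and we must exclude totally singular $\ell$-subspaces of $v_0^\perp$. If $m=1$, then $Y$ is critical. If $m\geq3$, then $\dim R+m'<\ell$. If $m=2$, take $x=1$ and $Z_1=0$. Then $Z\cap v_0^\perp$ has dimension $2\ell-1$ and Witt index $\ell-1$.
\end{proof}

\subsection{Proof of the theorem}

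Let $\F$ be intersecting, with $|\F|\geq|H|$.

\claim{1}{If $\F'\subset\F$ and $|\F'|/|H|$ is substantial, then there is a coset $gK_Y$, with $Y$ critical, on which the uniform measure on $\F'\cap gK_Y$ is spread.}

Start with the frame of size $0$. If the uniform measure on the current set is not spread, then a substantial part of the set maps some $\xi\notin Y$ to a single vector. Pass to that part, and replace $Y$ by $Y+\langle\xi\rangle$. The current set always has size at least $X^{-\ell-o(1)}|G|$. So, by (W1), the process stops at a frame of size at most $\ell$.

Apply Proposition~\ref{prop:equi}(i) to the indicator function of the derangements, with $\nu_1=\nu_2$ the resulting measure. As $\F$ is intersecting, the proportion of derangements in $K_Y$ is negligible. So $Y$ is critical by Lemma~\ref{lem:der}(i).

\medskip
Apply Claim~1 to $\F$. After translating $\F$, we may assume that the coset obtained is $K_Y$ itself.

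\claim{2}{The ratio $|\F\setminus H_Y|/|H|$ is negligible.}

Otherwise, Claim~1 applied to $\F\setminus H_Y$ gives a coset $g'K_{Y'}\not\subset H_Y$. At least half of the elements $h$ of this coset lie outside $H_Y$. For each of them, a substantial proportion of $h^{-1}K_Y$ consists of derangements, by Lemma~\ref{lem:der}(iii). Proposition~\ref{prop:equi}(i) then gives $g,h\in\F$ such that $h^{-1}g$ is a derangement, a contradiction.

\medskip
\noindent{\bf All lines except line 3.} We compare $|H_Y|$ with $|H|$. In line~2, we have $[G:H_Y]=\binom ki_q|\Omega|$, where $i=\dim(Y\cap V)$. In case (c), the space $Y$ is isometric to a member $W$ of $\Omega$, so $|K_Y|=|K_W|$. The group $H_W/K_W\cong\Sp_k(q)$ is the full isometry group of $W$, and it fixes only the vectors of $W\cap W^\perp$. Since $H_Y$ fixes $v_0$, we get $|H_Y|\leq|H|/2$ unless $Y\in\Omega$.

By Claim~2, it follows that $H_Y$ is a point stabilizer or, in line~2, the stabilizer of a $(d-k)$-subspace. It also follows that $\F$ contains all but a negligible proportion of $H_Y$, and hence of $K_Y$. Lemma~\ref{lem:der}(iii) now shows that $\F$ has no element outside $H_Y$. Thus $\F=H_Y$.

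\medskip
\noindent{\bf Line 3.} Write $Y=Y_1\oplus Y_2$, with $Y_1\leq V$ of dimension $i$ and $Y_2\leq V^*$. The action on $Y_1\oplus V/\operatorname{Ann}(Y_2)$ identifies $H_Y/K_Y$ with the Levi subgroup $\GL_i(q)\times\GL_{2k-i}(q)$ of $\GL_{2k}(q)$.

Call an element of this group \emph{bad} if its characteristic polynomial has no divisor of degree $k$. A bad coset of $K_Y$ has a substantial proportion of derangements. Indeed, in the construction for lines 1--3 in Lemma~\ref{lem:der}, the map $x$ has this characteristic polynomial on $Z\cap V$.

Let $\mathcal U$ be a union of cosets of $K_Y$ in $H_Y$, no two of which have a bad quotient. The preimage of $\mathcal U/K_Y$ in the corresponding parabolic subgroup of $\GL_{2k}(q)$ is intersecting on $k$-subspaces. So Proposition~\ref{prop:GL} gives
\begin{equation}\label{eq:U}
|\mathcal U|\leq|H_Y|\tbinom{2k}i_q\big/\tbinom{2k}k_q=|H|.
\end{equation}

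By Proposition~\ref{prop:equi}(i), there is a negligible $\epsilon$ such that no two cosets in which $\F$ has relative density above $\epsilon$ have a bad quotient. Let $\mathcal U$ be the union of these cosets. By Claim~2 and (W1), the ratio $|\F\setminus\mathcal U|/|K_Y|$ is negligible. Since $|\F|\geq|H|$, it follows from \eqref{eq:U} that $|\mathcal U\setminus\F|/|K_Y|$ is negligible and that $|\mathcal U|+|K_Y|>|H|$.

Suppose that $h\in\F\setminus\mathcal U$. If $h\in H_Y$, then \eqref{eq:U} shows that $h^{-1}\mathcal U$ contains a bad coset. If $h\notin H_Y$, then Lemma~\ref{lem:der}(iii) applies. In both cases $h^{-1}\F$ contains a derangement, which is impossible. Hence $\F\subset\mathcal U$ and $|\F|\leq|H|$.

\medskip
In every line, this contradicts the choice of our sequence of counterexamples. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

Let $G$ be primitive of rank at most $r$, and assume that its degree is large in terms of $r$. By the O'Nan--Scott theorem \cite{LPS}, one of two cases holds.

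In the first case, $G$ has a regular subgroup, so $\rho(G)=1$.

In the second case, $G\leq A\wr\sym(l)$ acts on $\Delta^l$ in product action, for some $l\geq1$. Here $A$ is almost simple and primitive on $\Delta$, with socle $T$, and $T^l\leq G$. If $A$ has rank $r_0$, then $A\wr\sym(l)$ has rank $\binom{r_0+l-1}l$. Hence $r_0\leq r$ and $l<r$, so $|\Delta|$ is large. An intersecting set of $T^l$ is contained in the product of its projections, each of which is intersecting. Therefore
\[
\rho(G)\leq\rho(T^l)\leq\rho(T)^l .
\]

If $T$ is alternating, then $\rho(T)=1$ by Theorem~\ref{thm:class}(i) and Proposition~\ref{prop:alt}. If $T$ is classical of large enough dimension in terms of $r$, then $\rho(T)=1$ by Theorem~\ref{thm:class}(i) and Theorem~\ref{thm:classical}. Otherwise $T$ is of Lie type, with Lie rank bounded in terms of $r$, so its field is large. Then $\rho(T)=1$ by Theorem~\ref{thm:class}(ii) and Theorem~\ref{thm:parabolic}. \qed

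\section{Future work}\label{sect:future}

We have shown that each rank admits only finitely many primitive groups without the Erd\H{o}s--Ko--Rado property. Our proof does not list them, and it would be interesting to do so for rank $3$.

Theorem~\ref{thm:main} does not settle the conjecture of \cite{Raz,BMR} on degrees that are a product of two odd primes. Among the open primitive cases in \cite[Table~1]{BMR}, it covers all but finitely many of the orthogonal groups, which have rank $3$. The two infinite families with socle $\PSL_2$ have unbounded rank and are not covered.

Finally, the imprimitive groups of large density constructed from cyclic codes in \cite{BMR} all have large rank. This suggests that the last assertion of Theorem~\ref{thm:main} does not depend on primitivity.

\begin{conj}
The intersection density of a transitive group is bounded in terms of its rank.
\end{conj}

\end{document}
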